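\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\AVR}{AVR}
\DeclareMathOperator{\dv}{div}
\def\cA{\mathcal{A}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\cV{\mathcal{V}}
\def\ep{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\title{A volume growth gap for ancient Ricci flows\\ with nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deng, Wang and Zhang showed that a noncollapsed ancient Ricci flow with nonnegative Ricci curvature has volume growth $o(r^n)$, unless all of its tangent flows at infinity are Ricci flat cones. We improve $o(r^n)$ to $O(r^{n-\delta})$, where $\delta>0$ depends only on the dimension and the entropy. More precisely, the Bishop--Gromov inequality holds with exponent $n-\delta$ as soon as the volume ratio falls below the exponential of the entropy, and this threshold is optimal. On the same side of the dichotomy, we deduce that: (1) the scalar curvature is bounded below by a power of the distance with exponent strictly greater than $-2$; (2) a Ricci pinching condition at a single time forces compactness, even if the pinching constant decays at a small polynomial rate.
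\end{abstract}

\section{Introduction}

Perelman \cite[11.4]{Per02} discovered that the asymptotic volume ratio ($\AVR$) of a non-flat $\kappa$-solution vanishes, and he built his compactness theorem on this fact. His argument depends on the nonnegativity of the curvature operator. With only $\Ric\ge0$, the $\AVR$ was shown to vanish for non-flat shrinkers by Carrillo--Ni \cite{CaN09}, and for a class of noncollapsed steady solitons by Ma--Zhang \cite{MZ21}.

Bamler's theory \cite{Bam20a,Bam20b,Bam23} makes it possible to treat flows which are not solitons. Hallgren \cite{Hal21} used it to prove that the tangent flows of a closed Ricci flow with Ricci curvature and volume bounded below are Ricci flat cones. Deng--Wang--Zhang \cite[Theorem 1.4]{DWZ26} then obtained a dichotomy for noncollapsed ancient flows with $\Ric\ge 0$: if some tangent flow at infinity is not a Ricci flat cone, then the $\AVR$ vanishes at all times. A gap theorem for $\AVR$ close to one, under a Type I bound on the scalar curvature, was later proved by Wang--Zhang \cite{WZ26}.

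The vanishing of the $\AVR$ carries no rate. A rotationally symmetric metric of positive curvature can have volume growth $r^n/(\log r)^{n-1}$, and Hattori \cite{Hat11} found Ricci flat four-manifolds with volume growth $r^\alpha$ for every $\alpha\in(3,4)$. The recent solutions of Gromov's volume growth conjecture \cite{Ant26,Ge26,KZ26} give a rate when the scalar curvature is uniformly positive, but this fails already on the Bryant soliton. In this paper we show that noncollapsed ancient flows with $\Ric\geq0$ always have a rate: their volume growth is either Euclidean, or smaller by a definite power of the radius.

Let us fix our terminology. Every Ricci flow below is connected, has dimension $n\ge2$, has complete time-slices, and has bounded curvature on compact time intervals. We write $d_t$, $B_t(x,r)$ and $|\cdot|_t$ for the distance, the open balls and the volume of $g_t$, and
\[
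\cV_t(x,r):=\frac{|B_t(x,r)|_t}{\omega_nr^n}
\]
for the volume ratio. On an ancient flow the Nash entropy $\cN_{x,t}(\tau)$ decreases, as $\tau\to\infty$, to a limit $W\in[-\infty,0]$ which is independent of $(x,t)$; see \cite[Corollary 5.11]{Bam20a}. As in \cite{DWZ26}, the flow is called \emph{noncollapsed} if $W>-\infty$. We denote by $\cA(n,Y)$ the class of ancient flows $(M^n,g_t)_{t\le0}$ with
\[
\Ric\ge0\quad\text{on }M\times(-\infty,0],\qquad W\ge-Y.
\]

We begin with two scale-invariant estimates and then turn to the dichotomies. The first estimate lowers the exponent in the Bishop--Gromov inequality.

\begin{Theorem}\label{thm:BG}
For $n\ge2$ and $Y\ge0$ there is $\delta=\delta(n,Y)\in(0,1]$ with the following property. Let $(M,g_t)\in\cA(n,Y)$ and $\theta\in(0,1)$, and suppose that
\begin{equation}\label{eq:threshold}
\cV_t(x,s)\le\theta e^{-Y}
\end{equation}
for some $(x,t)$ and $s>0$. Then
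\[
\frac{|B_t(x,r)|_t}{|B_t(x,s)|_t}\le C(n,Y,\theta)\left(\frac rs\right)^{n-\delta}\quad\text{for all}\quad r\ge s.
\]
\end{Theorem}

The threshold $e^{-Y}$ is optimal. The conclusion fails on Euclidean space with $Y=0$ and $\theta=1$. It also fails for every $\theta>1$ on every Ricci flat manifold with Euclidean volume growth, with $Y=-W$, because there $\AVR=e^W$ by \cite{Ni04}.

The second estimate is a pointwise lower bound for the scalar curvature which beats the scale-invariant quadratic rate. For earlier lower bounds on ancient flows and steady solitons, see Chan--Chow--Ma--Zhang \cite{CCMZ23}.

\begin{Theorem}\label{thm:R}
Under the assumptions of Theorem \ref{thm:BG}, there is $c=c(n,Y,\theta)>0$ such that
\[
R(y,t)\ge\frac{c}{s^2}\left(1+\frac{d_t(x,y)}{s}\right)^{-2+2\delta/n}\quad\text{for all}\quad y\in M.
\]
\end{Theorem}

These estimates yield our main result, which strengthens \cite[Theorem 1.4]{DWZ26}.

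\begin{Theorem}\label{thm:main}
Let $(M^n,g_t)_{t\le0}$ be a noncollapsed ancient Ricci flow with $\Ric\ge0$, and put $\delta=\delta(n,-W)$. Then exactly one of the following holds.
\begin{enumerate}[(i)]
\item $|B_t(x,r)|_t\ge e^W\omega_nr^n$ for all $x$, $t$ and $r$, and all tangent flows at infinity are Ricci flat cones.
\item For each $(x,t)$ there is $C<\infty$ such that, for all $r\ge1$ and $y\in M$,
\[
|B_t(x,r)|_t\le Cr^{n-\delta},\qquad R(y,t)\ge C^{-1}\big(1+d_t(x,y)\big)^{-2+2\delta/n}.
\]
\end{enumerate}
\end{Theorem}

The statement about tangent flows in (i) is quoted from \cite{DWZ26}. The volume and curvature bounds are proved here.

The second dichotomy of Deng--Wang--Zhang \cite[Theorem 1.5]{DWZ26} assumes $\Ric\ge\ep Rg$ on the whole space-time. Given $\Ric\ge0$, we need the pinching only at one time, and we can let it degenerate at infinity.

\begin{Theorem}\label{thm:pinch}
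Let $(M^n,g_t)_{t\le0}$ and $\delta$ be as in Theorem \ref{thm:main}. Suppose that for one point $(x,t)$, some $\ep>0$ and some $\alpha\in[0,2\delta/n)$ we have
\[
\Ric_{g_t}\ge\ep\big(1+d_t(x,\cdot)\big)^{-\alpha}R_{g_t}\,g_t
\]
outside a compact subset of $M$. Then either alternative (i) of Theorem \ref{thm:main} holds, or $M$ is compact.
\end{Theorem}

The Bryant soliton shows that $\alpha=1$ cannot be allowed.

The principle behind the proofs is that a cone which is not Ricci flat should not be a final time-slice. It appears in \cite[11.4]{Per02}, where it comes from Hamilton's strong maximum principle. To obtain a rate we must exclude cones of arbitrarily small volume, for which there is no smooth limit at the scale of the cone. We therefore replace the maximum principle by the Brunn--Minkowski inequality at an earlier time. We apply that inequality with one of the two sets tending to infinity, as Balogh--Krist\'aly \cite{BK23} did to prove a sharp isoperimetric inequality. The other main tools are Bamler's quantitative stratification and a volume comparison of Colding--Naber \cite{CN12}.

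Our exponent $\delta$ is not explicit, and we have not removed its dependence on the entropy. The product of the three-dimensional Bryant soliton with $\mathbb R^{n-3}$ has volume growth $r^{n-1}$. Hence the best possible statement would be a positive answer to the following question, which we do not settle.

\begin{Question}
Does $|B_t(x,r)|_t=O(r^{n-1})$ always hold in alternative (ii) of Theorem \ref{thm:main}?
\end{Question}

In \S2 we state the results that we take from the literature. In \S3 we prove the estimates that concern a single metric. Theorem \ref{thm:BG} is proved in \S4, and Theorems \ref{thm:R}--\ref{thm:pinch} are proved in \S5.

\section{Preliminaries}

Unless we say otherwise, $c$ and $C$ are positive constants depending only on $n$ and $Y$. The class $\cA(n,Y)$ is preserved by parabolic rescaling, and by restriction to $(-\infty,t]$ followed by a time translation. Since $\Ric\ge0$, distances and volumes are nonincreasing in time. Bamler's results are stated for closed manifolds; their extension to flows with bounded curvature on compact time intervals is explained in the appendix of \cite{Bam21}.

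\subsection{Conjugate heat kernels}

For $t'=t-\tau<t$, write
\[
d\nu_{x,t;t'}=K(x,t;\cdot,t')\,dg_{t'}=(4\pi\tau)^{-n/2}e^{-f}dg_{t'},\qquad \cN_{x,t}(\tau)=\int f\,d\nu_{x,t;t'}-\frac n2,
\]
and let $\nu_{x,t;t}$ be the Dirac mass at $x$. Because $R\ge0$, the mass of the heat kernel is nonincreasing, so
\begin{equation}\label{eq:mass}
\int_MK(y,t;z,t')\,dg_t(y)\le1.
\end{equation}

\begin{Theorem}[{\cite[Lemma 2.7, Corollaries 3.7 and 3.8, Proposition 5.13]{Bam20a}}]\label{thm:HK}
Let $H_n=\frac{(n-1)\pi^2}{2}+4$ and $\nu=\nu_{x,t;t'}$. On a Ricci flow with $R\ge0$ we have
\begin{gather}
d^{g_{t'}}_{W_1}(\nu_{x,t;t'},\nu_{y,t;t'})\le d_t(x,y),\qquad \iint d_{t'}^2\,d\nu\,d\nu\le H_n\tau,\label{eq:W1}\\
\int|\nabla f|^2d\nu\le\frac n{2\tau},\qquad\int\Big(f-\cN_{x,t}(\tau)-\frac n2\Big)^2d\nu\le n.\label{eq:f}
\end{gather}
\end{Theorem}

\subsection{Size of the high curvature region}

Let $r_{\Rm}(x,t)$ be the supremum of all $r>0$ for which $|\Rm|\le r^{-2}$ on $B_t(x,r)\times\big([t-r^2,t+r^2]\cap(-\infty,0]\big)$.

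\begin{Theorem}[Bamler]\label{thm:strata}
For a flow in $\cA(n,Y)$, any $(x,t)$ and any $r,\rho>0$,
\[
\big|B_t(x,r)\cap\{r_{\Rm}(\cdot,t)<\rho\}\big|_t\le C\rho^{3/2}r^{n-3/2}.
\]
\end{Theorem}

Indeed, fix a sufficiently small $\ep=\ep(n,Y)\le\frac12$. If $\rho\le cr$, then by \cite[Proposition 11.2, Corollary 17.2]{Bam20b} this set is covered by $C(\rho/r)^{-n+2-\ep}$ many $P^*$-parabolic neighborhoods of size $C\rho$. Their time-slices have volume at most $C\rho^n$ by \cite[Theorem 9.8]{Bam20a}. This deduction is written out in the proof of \cite[Lemma 4.4]{DWZ26}. If $\rho\ge cr$, Bishop's inequality suffices.

\subsection{Static limits}

The next result is needed only in \S5.

\begin{Theorem}[{\cite[Theorems 2.5 and 2.16]{Bam20b}, \cite[Theorem 9.21]{Bam23}}]\label{thm:static}
Let $(M_i,g^i_t)\in\cA(n,Y)$ and $x_i\in M_i$ satisfy
\[
\int_{-\infty}^0\int_{M_i}|\Ric|^2\,d\nu_{x_i,0;t}\,dt\to0.
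\]
Then a subsequence, equipped with the measures $\nu_{x_i,0;t}$, $\mathbb F$-converges to a static metric flow. The regular part of the limit is the constant flow $\cR_X\times(-\infty,0)$ on a nonempty, possibly incomplete, Ricci flat $n$-manifold $\cR_X$. There are time-preserving embeddings $\psi_i$, defined on open sets exhausting $\cR_X\times(-\infty,0)$, along which the metrics, the vector fields $\partial_t$ and the kernels $K(x_i,0;\cdot,\cdot)$ converge locally smoothly. The limit of the kernels is positive.
\end{Theorem}

\subsection{Comparison geometry}

In this subsection $(M^n,g)$ is complete with $\Ric\ge0$, and geodesics have constant speed.

\begin{Theorem}[Brunn--Minkowski inequality, \cite{CMS01}]\label{thm:BM}
Let $A_0,A_1\subset M$ be nonempty bounded open sets and $\lambda\in(0,1)$. Suppose that a Borel set $A$ contains $\gamma(\lambda)$ for every minimizing geodesic $\gamma:[0,1]\to M$ from a point of $A_0$ to a point of $A_1$. Then
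\[
|A|^{1/n}\ge(1-\lambda)|A_0|^{1/n}+\lambda|A_1|^{1/n}.
\]
\end{Theorem}

\begin{Theorem}[{\cite[Corollary 3.7]{CN12}}]\label{thm:CN}
Let $\gamma:[0,1]\to M$ be a minimizing geodesic, $\sigma>0$, and $a,b\in(\sigma,1-\sigma)$. Then
\[
|B(\gamma(a),s)|\le C(n,\sigma)\,|B(\gamma(b),s)|\quad\text{for all}\quad s>0.
\]
\end{Theorem}

In \cite{CN12} the geodesic has unit length and $s\le r_0(n,\sigma)$. As $\Ric\ge0$, the general case follows by scaling and Bishop--Gromov.

\section{Volume estimates on a single time-slice}

Throughout this section, manifolds are complete and $n$-dimensional, with $\Ric\ge0$. No lower bound on the volume is assumed.

\subsection{Volumes of small balls}

\begin{Lemma}\label{lem:pair}
Let $\eta\in(0,1)$, and let $E,F\subset B(p,r)$ be Borel sets, each of volume at least $\eta|B(p,r)|$. Then there are $y\in E$ and $z\in F$ such that $|B(y,s)|\le C(n,\eta)|B(z,s)|$ for all $s>0$.
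\end{Lemma}

\begin{proof}
Let $\sigma\in(0,\frac14)$ and $r'=r/(1+2\sigma)$. Almost every pair $(y',z')\in B(p,r')^2$ consists of distinct points which are not cut points of each other. Let $\gamma:[0,1]\to M$ be the minimizing geodesic between them. We contract $z'$ toward $y'$ by the factor $1-\sigma$, and then contract $y'$ toward the resulting point by the same factor:
\[
(y',z')\mapsto\big(y',\gamma(1-\sigma)\big)\mapsto\big(\gamma(\sigma(1-\sigma)),\gamma(1-\sigma)\big).
\]
Each of these maps is injective, and has Jacobian at least $(1-\sigma)^n$ by the infinitesimal Bishop--Gromov inequality. Each point moves by less than $2\sigma r'$. The image is therefore a subset of $B(p,r)^2$ of measure at least
\[
(1-\sigma)^{2n}|B(p,r')|^2\ge\Big(\frac{1-\sigma}{1+2\sigma}\Big)^{2n}|B(p,r)|^2.
\]
For small $\sigma=\sigma(n,\eta)$ this exceeds $(1-\eta^2)|B(p,r)|^2$, so the image meets $E\times F$. Now apply Theorem \ref{thm:CN} with $\sigma/2$.
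\end{proof}

\subsection{Conical sequences}

\begin{Definition}
A sequence of pointed manifolds $(M_i,g_i,x_i)$ is \emph{conical} if, with $m_i:=|B(x_i,1)|$,
\[
m_i^{-1}|B(x_i,\rho)|\to\rho^n\quad\text{for every}\quad\rho>0.
\]
\end{Definition}

Fix a smooth function $\phi:[0,\infty)\to[0,1]$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. The next lemma is due to Cheeger--Colding \cite[\S4]{CC96}. We include a proof to make clear that $m_i\to0$ is allowed.

\begin{Lemma}\label{lem:field}
Let $(M_i,g_i,x_i)$ be conical, $b\ge1$, and $d_i=d(x_i,\cdot)$. For large $i$ there are smooth vector fields $X_i$ on $B(x_i,b)$ such that
\[
\int_{B(x_i,b)}e_i=o(m_i),\qquad\text{where}\quad e_i:=|X_i-d_i\nabla d_i|+|\nabla X_i-g_i|.
\]
\end{Lemma}

\begin{proof}
We drop the index $i$, put $B=B(x,2b)$, and allow constants to depend on $b$. By Laplacian comparison, $\mu:=2n-\Delta d^2$ is a nonnegative measure. With $\zeta(\rho)=\phi(\rho/2b)$ we have
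\[
\mu(B)\le\int\zeta(d)\,d\mu=2\int\big(n\zeta(d)+d\,\zeta'(d)\big)\,dg=o(m),
\]
because the sequence is conical and $\int_0^\infty(n\zeta+\rho\zeta')\rho^{n-1}d\rho=0$.

For large $i$ there is a point $p$ with $d(x,p)=3b$. The function $h=(5b)^{n+2}d(p,\cdot)^{-n}$ satisfies $\Delta h\ge2n$ weakly on $B$, and $h+|\nabla h|\le C$ there. Let $w\in W^{1,2}_0(B)$ solve $-\Delta w=\mu$, so that $u:=d^2-w$ is smooth on $B$ with $\Delta u=2n$. The maximum principle, applied to $w$ and to the subharmonic function $h-u$, gives $0\le w\le C$. Hence
\[
\int_B|\nabla w|^2\le C\mu(B)=o(m),\qquad 2n\int_Bw\le-\int_B\langle\nabla w,\nabla h\rangle=o(m).
\]
It follows that $|\nabla u|^2-4u=|\nabla w|^2-2\langle\nabla d^2,\nabla w\rangle+4w$ has $L^1(B)$-norm $o(m)$. Bochner's formula gives
\[
\tfrac12\Delta\big(|\nabla u|^2-4u\big)\ge|\nabla^2u|^2-4n=|\nabla^2u-2g|^2.
\]
We integrate this against a cutoff function which is supported in $B$, equals $1$ on $B(x,b)$, and has Laplacian bounded by $C$ \cite[Theorem 6.33]{CC96}. This yields $\int_{B(x,b)}|\nabla^2u-2g|^2=o(m)$. By the Cauchy--Schwarz inequality, $X=\frac12\nabla u$ has the required property.
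\end{proof}

We shall use a smoothed average, over the ball of radius $\lambda$, of the volume ratio at scale $s$:
\begin{equation}\label{eq:Q}
Q_i(\lambda,s):=\frac1{m_i\lambda^ns^n}\iint\phi\Big(\frac{d(x_i,y)}\lambda\Big)\phi\Big(\frac{d(y,z)}s\Big)\,dg_i(z)\,dg_i(y).
\end{equation}
This average is almost invariant under dilation, however small $s$ is. The proof is an integrated form of the distortion estimates for flows of vector fields in \cite{CN12,KW11}.

\begin{Lemma}\label{lem:Q}
If $(M_i,g_i,x_i)$ is conical, then for every $\Lambda\ge1$,
\[
\sup_{0<s\le1}\big|Q_i(\Lambda,\Lambda s)-Q_i(1,s)\big|\to0.
\]
\end{Lemma}

\begin{proof}
Take $X$ and $e$ from Lemma \ref{lem:field} with $b=5\Lambda$, again dropping $i$, and extend $e$ by zero. For $\lambda\in[1,\Lambda]$ put
\[
k(y,z)=\phi\Big(\frac{d(x,y)}\lambda\Big)\phi\Big(\frac{d(y,z)}{\lambda s}\Big),\qquad Z(y,z)=(X(y),X(z)).
\]
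The function $k$ is Lipschitz with compact support in $B(x,b)^2$, so $\iint(Zk+k\dv Z)=0$. Therefore
\begin{equation}\label{eq:dQ}
\lambda\frac d{d\lambda}Q(\lambda,\lambda s)=\frac1{m\lambda^{2n}s^n}\iint\big(\lambda\partial_\lambda k+Zk+k(\dv Z-2n)\big).
\end{equation}
For almost every $(y,z)$ in the support of $k$, let $\gamma_{yz}:[0,1]\to B(x,b)$ be the minimizing geodesic from $y$ to $z$. By the definition of $e$ and the first variation formula,
\[
\big|Z\,d(x,y)-d(x,y)\big|\le e(y),\qquad\big|Z\,d(y,z)-d(y,z)\big|\le d(y,z)\int_0^1e(\gamma_{yz}(a))\,da.
\]
So the integrand in \eqref{eq:dQ} vanishes when $d(y,z)>2\lambda s$, and otherwise its absolute value is at most
\[
C(n)\Big(e(y)+e(z)+\int_0^1e(\gamma_{yz}(a))\,da\Big).
\]
The exponential map has Jacobian at most $1$ before the cut locus, and the geodesic flow preserves the Liouville measure on $TM$. Thus, for each $a\in[0,1]$,
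\[
\iint_{d(y,z)\le\rho}e(\gamma_{yz}(a))\le\int_{\{\xi\in TM:\,|\xi|\le\rho\}}e(\exp(a\xi))\,d\xi=\omega_n\rho^n\int e.
\]
Taking $\rho=2\lambda s$, we see that \eqref{eq:dQ} is bounded in absolute value by $C(n)m^{-1}\int e$, which tends to zero. Integrating in $\lambda$ finishes the proof.
\end{proof}

\section{Volume growth of ancient Ricci flows}

Theorem \ref{thm:BG} will follow by iteration from the next proposition.

\begin{Proposition}\label{prop:cone}
Let $(M_i,g^i_t)\in\cA(n,Y)$, and suppose that $(M_i,g^i_0,x_i)$ is conical. Then $m_i=|B_0(x_i,1)|_0$ satisfies
\[
\liminf_{i\to\infty}m_i\ge\omega_ne^{-Y}.
\]
\end{Proposition}

Here is the idea. If the cone is too narrow, noncollapsing forces the unit ball to have had noticeably more volume at a suitable earlier time. The Brunn--Minkowski inequality at that time carries this excess outward, so that the ball of radius $\Lambda$ had an excess of order at least $\Lambda^{n-1}m_i$. On the other hand, we show that this ball can only have lost volume of order $\Lambda^{n-3/2}m_i$. The main work is to obtain the factor $m_i$ in the last bound when $m_i\to0$.

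\subsection{Comparison of different time-slices}

Consider a flow in $\cA(n,Y)$. For $t'\le t$ define
\[
D(y,t;z,t'):=\int d_{t'}(z,\cdot)\,d\nu_{y,t;t'}.
\]
For a Borel set $E\subset M$ define the open sets
\begin{align*}
S(E,t;\tau,\rho)&:=\{z:\ D(y,t;z,t-\tau)<\rho\ \text{ for some }y\in E\},\\
S(E,t;\tau)&:=S\big(E,t;\tau,\sqrt{2H_n\tau}\big),\\
\Omega(x,\tau,\rho)&:=\{z:\ D(x,0;z,-\tau)<\rho\}.
\end{align*}
The last set plays the role of the ball $B_0(x,\rho)$ at time $-\tau$. Put $L:=\sqrt{2H_n}+\sqrt{2n}$.

\begin{Lemma}\label{lem:D}
Let $t'=t-\tau<t\le0$.
\begin{enumerate}[(a)]
\item $D(y,t;z,t')$ is $1$-Lipschitz in $y$ for $d_t$, and $1$-Lipschitz in $z$ for $d_{t'}$. Moreover,
\begin{align*}
d_{t'}(z,z')&\le D(y,t;z,t')+D(y,t;z',t'),\\
D(x,0;z,t')&\le D(x,0;y,t)+D(y,t;z,t').
\end{align*}
\item For all $\rho>0$,
\[
\nu_{y,t;t'}\big(S(\{y\},t;\tau,\rho)\big)\ge1-\frac{H_n\tau}{\rho^2},\qquad|S(E,t;\tau,\rho)|_{t'}\ge\Big(1-\frac{H_n\tau}{\rho^2}\Big)|E|_t.
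\]
\item $\int d_t^2(y,\cdot)\,d\nu_{y,t;t'}\le2n\tau$, and $d_t(y,z)\le D(y,t;z,t')+\sqrt{2n\tau}$.
\item $S(\{y\},t;\tau)\subset B_t(y,L\sqrt\tau)$ and $|S(\{y\},t;\tau)|_{t'}\ge c_0\tau^{n/2}$, where $c_0=c_0(n,Y)>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $\nu=\nu_{y,t;t'}$.

(a) The Lipschitz bound in $y$ follows from \eqref{eq:W1}. The Lipschitz bound in $z$ and the first inequality follow from the triangle inequality. For the second inequality, use the reproduction formula $D(x,0;z,t')=\int D(\cdot,t;z,t')\,d\nu_{x,0;t}$ and the Lipschitz bound in the first variable.

(b) Jensen's inequality and \eqref{eq:W1} give $\int D(y,t;\cdot,t')^2d\nu\le H_n\tau$, which implies the first estimate. Integrating that estimate over $y\in E$ and using \eqref{eq:mass} gives the second.

(c) Let $\varphi=\min\{d_t(y,\cdot),N\}$, where $N>0$. This function is constant outside a compact set. It is $1$-Lipschitz for all earlier metrics, since $\Ric\ge0$. By the conjugate heat equation and \eqref{eq:f}, $I(\tau):=\int\varphi^2d\nu_{y,t;t-\tau}$ satisfies
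\[
I'(\tau)=2\int\varphi\langle\nabla\varphi,\nabla f\rangle\,d\nu_{y,t;t-\tau}\le2\sqrt{I(\tau)}\sqrt{\frac n{2\tau}}.
\]
Since $I(0+)=0$, we get $I(\tau)\le2n\tau$, and we let $N\to\infty$. For the second claim, integrate $d_t(y,z)\le d_t(y,\cdot)+d_{t'}(\cdot,z)$ against $\nu$.

(d) The inclusion follows from (c). By (b), the set has $\nu$-measure at least $\frac12$. By \eqref{eq:f}, we have $f\ge-Y-2\sqrt n$ outside a set of $\nu$-measure at most $\frac14$. Hence $\frac14\le(4\pi\tau)^{-n/2}e^{Y+2\sqrt n}|S(\{y\},t;\tau)|_{t'}$.
\end{proof}

\subsection{The loss of volume}

The volume lost by a bounded Borel set $E$ during $[-\tau,0]$ is
\[
\cL_\tau(E):=|E|_{-\tau}-|E|_0=\int_E\Big(1-e^{-\int_{-\tau}^0R(\cdot,t)\,dt}\Big)\,dg_{-\tau}.
\]
Note that $\cL_\tau$ is a nonnegative measure.

\begin{Lemma}\label{lem:loss}
For all $z\in M$ and $r,\tau>0$, we have $\cL_\tau(B_{-\tau}(z,r))\le C\tau^{3/4}r^{n-3/2}$.
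\end{Lemma}

\begin{proof}
The integrand above is at most $\min\{1,C\tau\,r_{\Rm}^{-2}(\cdot,-\tau)\}$. This follows from the definition of $r_{\Rm}$ where $r_{\Rm}^2>\tau$, and it is trivial elsewhere. By Theorem \ref{thm:strata},
\begin{align*}
\cL_\tau(B_{-\tau}(z,r))&\le\int_0^1\Big|B_{-\tau}(z,r)\cap\big\{r_{\Rm}(\cdot,-\tau)<\sqrt{C\tau/\lambda}\big\}\Big|_{-\tau}\,d\lambda\\
&\le C\tau^{3/4}r^{n-3/2}\int_0^1\lambda^{-3/4}\,d\lambda.\qedhere
\end{align*}
\end{proof}

For collapsed balls we need to measure the loss relative to the final volume.

\begin{Lemma}\label{lem:relative}
For $\eta\in(0,1)$ there are $\beta,C_1>0$, depending only on $n$, $Y$ and $\eta$, with the following property. Let $0<s\le r$, and suppose that
\[
E:=\{y\in B_0(x,r):\ |B_0(y,s)|_0\ge\eta s^n\}\quad\text{satisfies}\quad|E|_0\ge\eta|B_0(x,r)|_0.
\]
Then
\[
\cL_\tau\big(\Omega(x,\tau,r)\big)\le C_1\Big(\frac\tau{s^2}\Big)^{3/4}|B_0(x,r)|_0\quad\text{for}\quad0<\tau\le\beta s^2.
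\]
\end{Lemma}

\begin{proof}
Rescale so that $r=1$. Put $m=|B_0(x,1)|_0$ and $\Omega(\tau,\rho)=\Omega(x,\tau,\rho)$. Constants in this proof may depend on $\eta$. We require $L\sqrt{2\beta}\le\frac1{10}$. Then Lemma \ref{lem:D}(c) gives
\begin{equation}\label{eq:inball}
\Omega(\tau,3)\subset B_0(x,4)\quad\text{for}\quad\tau\le2\beta s^2.
\end{equation}

\noindent\textbf{Claim.} \emph{If $\beta$ is small enough, then $|\Omega(\tau,2)|_{-\tau}\le4^{n+1}m$ for all $\tau\le2\beta s^2$.}

\begin{proof}[Proof of the claim]
Let $\zeta:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. The function
\[
U(\tau):=\int\zeta\big(D(x,0;\cdot,-\tau)\big)\,dg_{-\tau}
\]
is continuous on $[0,2\beta s^2]$ by \eqref{eq:inball} and dominated convergence, and $U(0)\le3^nm$. If the claim fails, then $U(\tau)=4^{n+1}m$ for some $\tau\in(0,2\beta s^2]$. For this $\tau$,
\begin{equation}\label{eq:stop}
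|\Omega(\tau,2)|_{-\tau}\le4^{n+1}m\le|\Omega(\tau,3)|_{-\tau}.
\end{equation}
Choose $p\in S(\{x\},0;\tau)$ and let $B=B_{-\tau}(p,4)$. By Lemma \ref{lem:D}(a), we have $B_{-\tau}(p,1)\subset\Omega(\tau,2)$ and $\Omega(\tau,3)\subset B$. Thus \eqref{eq:stop} and Bishop--Gromov give
\begin{equation}\label{eq:B}
|B|_{-\tau}\le4^{2n+1}m.
\end{equation}

We next show that most of $B$ is noncollapsed at scale $s$. By Lemma \ref{lem:D}(a),(b), the set $E':=S(E,0;\tau)$ lies in $\Omega(\tau,2)\subset B$, and $|E'|_{-\tau}\ge\eta m/2$. Let $z\in E'$, and choose $y\in E$ with $D(y,0;z,-\tau)<\sqrt{2H_n\tau}\le s/10$. Lemma \ref{lem:D}(a) gives $S(B_0(y,s),0;\tau)\subset B_{-\tau}(z,2s)$. Hence, by Lemma \ref{lem:D}(b),
\[
|B_{-\tau}(z,2s)|_{-\tau}\ge\tfrac12\eta s^n\quad\text{for all}\quad z\in E'.
\]
By \eqref{eq:B}, the set $E'$ fills at least the fraction $\eta':=\eta/(2\cdot4^{2n+1})$ of $B$. Lemma \ref{lem:pair}, applied to $g_{-\tau}$, now provides $\kappa=\kappa(n,\eta)>0$ such that
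\[
F:=\{z\in B:\ |B_{-\tau}(z,2s)|_{-\tau}<\kappa s^n\}\quad\text{satisfies}\quad|F|_{-\tau}<\eta'|B|_{-\tau}\le m.
\]

Take a maximal $4s$-separated subset $z_1,\dots,z_N$ of $\Omega(\tau,3)\setminus F$ with respect to $d_{-\tau}$. The balls $B_{-\tau}(z_j,2s)$ are disjoint, lie in $B_{-\tau}(p,6)$, and have volume at least $\kappa s^n$. So $Ns^n\le Cm$ by \eqref{eq:B}. The balls $B_{-\tau}(z_j,4s)$ cover $\Omega(\tau,3)\setminus F$, and Lemma \ref{lem:loss} gives
\[
\cL_\tau\big(\Omega(\tau,3)\setminus F\big)\le CN\tau^{3/4}s^{n-3/2}\le C\beta^{3/4}m.
\]
Here $C$ does not depend on $\beta$, so we may choose $\beta$ with $C\beta^{3/4}\le1$. By \eqref{eq:inball},
\[
|\Omega(\tau,3)|_{-\tau}\le|F|_{-\tau}+m+|B_0(x,4)|_0\le(2+4^n)m.
\]
This contradicts \eqref{eq:stop}.
\end{proof}

Now fix $\beta$, put $T=\beta s^2$, and let $0<\tau\le T$. Take a maximal $2L\sqrt T$-separated subset $y_1,\dots,y_N$ of $\Omega(\tau,1)$ with respect to $d_{-\tau}$. By Lemma \ref{lem:D}(d), the sets $S(\{y_j\},-\tau;T)$ are disjoint, and each has $g_{-\tau-T}$-volume at least $c_0T^{n/2}$. By Lemma \ref{lem:D}(a), they lie in $\Omega(\tau+T,2)$. The claim therefore gives $Ns^n\le Cm$. Since the balls $B_{-\tau}(y_j,s)$ cover $\Omega(\tau,1)$, Lemma \ref{lem:loss} yields
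\[
\cL_\tau(\Omega(\tau,1))\le CN\tau^{3/4}s^{n-3/2}\le C_1(\tau/s^2)^{3/4}m.\qedhere
\]
\end{proof}

\subsection{The propagation of excess volume}

\begin{Lemma}\label{lem:excess}
In the setting of Proposition \ref{prop:cone}, let $\tau_i\in(0,1]$ and put
\[
\Omega_i(b):=\Omega(x_i,\tau_i,b),\qquad A_i(a,b):=B_0(x_i,a)\cap\Omega_i(b).
\]
Suppose that there is $C_2<\infty$ such that
\begin{equation}\label{eq:smallloss}
\limsup_{i\to\infty}m_i^{-1}\cL_{\tau_i}(\Omega_i(\Lambda))\le C_2\Lambda^{n-3/2}\quad\text{for all large }\Lambda.
\end{equation}
Then
\[
\limsup_{i\to\infty}m_i^{-1}|A_i(a,b)|_{-\tau_i}\le a^n\quad\text{for all}\quad a,b>0.
\]
\end{Lemma}

\begin{proof}
For large $h$, the conical assumption and \eqref{eq:smallloss} give
\begin{equation}\label{eq:upper}
\limsup_{i\to\infty}m_i^{-1}|A_i(a+h,b+h)|_{-\tau_i}\le(a+h)^n+C_2(b+h)^{n-3/2}.
\end{equation}
In particular, the upper limit in the conclusion is finite. Write it as $\bar a^n$. We may assume that $\bar a>0$ and, after passing to a subsequence, that it is a limit.

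Let $\Lambda>\max\{h,H_n\}$ and $\lambda=h/(b+\Lambda)$. By Lemma \ref{lem:D}(a), a minimizing $g^i_{-\tau_i}$-geodesic $\gamma:[0,1]\to M_i$ from a point of $A_i(a,b)$ to a point of $\Omega_i(\Lambda)$ has length less than $b+\Lambda$. Hence
\[
d_0(\gamma(0),\gamma(\lambda))\le d_{-\tau_i}(\gamma(0),\gamma(\lambda))<h,
\]
and so $\gamma(\lambda)\in A_i(a+h,b+h)$. Theorem \ref{thm:BM} gives
\[
|A_i(a+h,b+h)|_{-\tau_i}^{1/n}\ge(1-\lambda)|A_i(a,b)|_{-\tau_i}^{1/n}+\lambda|\Omega_i(\Lambda)|_{-\tau_i}^{1/n}.
\]
The set $\Omega_i(\Lambda)$ contains $S\big(B_0(x_i,\Lambda-\sqrt\Lambda),0;\tau_i,\sqrt\Lambda\big)$. So Lemma \ref{lem:D}(b) implies
\[
\liminf_{i\to\infty}m_i^{-1}|\Omega_i(\Lambda)|_{-\tau_i}\ge\Big(1-\frac{H_n}\Lambda\Big)\big(\Lambda-\sqrt\Lambda\big)^n.
\]
Letting $i\to\infty$ and then $\Lambda\to\infty$, and comparing with \eqref{eq:upper}, we obtain
\[
(\bar a+h)^n\le(a+h)^n+C_2(b+h)^{n-3/2}\quad\text{for all large }h.
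\]
The terms of order $h^{n-1}$ force $\bar a\le a$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Proposition \ref{prop:cone}]
Pass to a subsequence along which $m_i$ converges to its lower limit $m\in[0,\omega_n]$.

\medskip
\noindent\textbf{Step 1: $m>0$.} Suppose that $m=0$. With $c_0$ from Lemma \ref{lem:D}(d), fix $q\in(0,\omega_n)$ so small that
\begin{equation}\label{eq:q}
\frac{c_0}{4q(2L)^n}>2^n.
\end{equation}
Define $Q_i$ by \eqref{eq:Q} for the metric $g^i_0$. The function $s\mapsto Q_i(1,s)$ is continuous. Its lower limit as $s\to0$ is at least $\omega_n$, because $g^i_0$ is smooth. For $s\le1$,
\[
Q_i(1,s)\le\frac{|B_0(x_i,2)|_0\,|B_0(x_i,4)|_0}{m_is^n}\le\frac{8^nm_i}{s^n}.
\]
Hence, for large $i$, there is $s_i\in(0,1)$ with $Q_i(1,s_i)=q$. Put $\tau_i=(s_i/2L)^2$.

We first verify \eqref{eq:smallloss}. Fix $\Lambda\ge1$. For large $i$, Lemma \ref{lem:Q} and Bishop--Gromov give
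\[
\frac q2\le Q_i(\Lambda,\Lambda s_i)\le\frac{4^n}{|B_0(x_i,2\Lambda)|_0}\int_{B_0(x_i,2\Lambda)}\frac{|B_0(y,2\Lambda s_i)|_0}{(2\Lambda s_i)^n}\,dg^i_0(y).
\]
The integrand is at most $\omega_n$. So the hypothesis of Lemma \ref{lem:relative} holds with $r=2\Lambda$, $s=2\Lambda s_i$, and some $\eta=\eta(n,q)$ which is independent of $\Lambda$. Moreover, $\tau_i/s^2=(4L\Lambda)^{-2}\le\beta$ once $\Lambda$ is large. That lemma then gives, for large $i$,
\[
\cL_{\tau_i}(\Omega_i(\Lambda))\le\cL_{\tau_i}(\Omega_i(2\Lambda))\le C_1(4L\Lambda)^{-3/2}(2\Lambda)^nm_i.
\]
This proves \eqref{eq:smallloss}, and Lemma \ref{lem:excess} yields
\begin{equation}\label{eq:noexcess}
\limsup_{i\to\infty}m_i^{-1}|A_i(2,2)|_{-\tau_i}\le2^n.
\end{equation}

On the other hand, $Q_i(1,s_i)=q$ and Markov's inequality show that
\[
F_i:=\{y\in B_0(x_i,1):\ |B_0(y,s_i)|_0\le2qs_i^n\}\quad\text{satisfies}\quad|F_i|_0\ge m_i/2.
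\]
Let $y_1,\dots,y_N$ be a maximal $s_i$-separated subset of $F_i$ with respect to $d_0$. The balls $B_0(y_j,s_i)$ cover $F_i$, so $N\ge m_i/(4qs_i^n)$. By Lemma \ref{lem:D}(a),(d), the sets $S(\{y_j\},0;\tau_i)\subset B_0(y_j,s_i/2)$ are disjoint subsets of $A_i(2,2)$, and
\[
|A_i(2,2)|_{-\tau_i}\ge Nc_0\tau_i^{n/2}\ge\frac{c_0}{4q(2L)^n}\,m_i.
\]
By \eqref{eq:q}, this contradicts \eqref{eq:noexcess}.

\medskip
\noindent\textbf{Step 2: $m\ge\omega_ne^{-Y}$.} Now take $\tau_i=1$. By Lemma \ref{lem:D}(a), $\Omega_i(\Lambda)$ lies in a $g^i_{-1}$-ball of radius $2\Lambda$. Since $m>0$, Lemma \ref{lem:loss} implies \eqref{eq:smallloss}. For $b>\sqrt{2H_n}$ put
\[
G_i:=\int_{\Omega_i(b)}(4\pi)^{-n/2}e^{-d_0^2(x_i,\cdot)/4}\,dg^i_{-1}=(4\pi)^{-n/2}\int_0^\infty\frac a2\,e^{-a^2/4}\,|A_i(a,b)|_{-1}\,da.
\]
We have $|A_i(a,b)|_{-1}\le\omega_n(2b)^n$. So Fatou's lemma and Lemma \ref{lem:excess} give
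\begin{equation}\label{eq:G}
\limsup_{i\to\infty}G_i\le m\,(4\pi)^{-n/2}\int_0^\infty\frac{a^{n+1}}2\,e^{-a^2/4}\,da=\frac m{\omega_n}.
\end{equation}

Write $d\nu=d\nu_{x_i,0;-1}=(4\pi)^{-n/2}e^{-f}dg^i_{-1}$ and $\bar f=\int f\,d\nu\ge\frac n2-Y$. By Lemma \ref{lem:D}(b), $p_i:=\nu(\Omega_i(b))\ge1-H_n/b^2$. By \eqref{eq:f},
\[
\int_{\Omega_i(b)}(f-\bar f)\,d\nu=-\int_{M_i\setminus\Omega_i(b)}(f-\bar f)\,d\nu\ge-\sqrt{n(1-p_i)}.
\]
Jensen's inequality and Lemma \ref{lem:D}(c) now give
\[
\log\frac{G_i}{p_i}\ge\frac1{p_i}\int_{\Omega_i(b)}\Big(f-\frac{d_0^2(x_i,\cdot)}4\Big)d\nu\ge\frac n2-Y-\frac1{p_i}\Big(\frac n2+\sqrt{n(1-p_i)}\Big).
\]
We let $i\to\infty$, use \eqref{eq:G}, and then let $b\to\infty$. This gives $\log(m/\omega_n)\ge-Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BG}]
We claim that there is $\ep=\ep(n,Y,\theta)\in(0,1)$ such that, for every flow in $\cA(n,Y)$,
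\begin{equation}\label{eq:step}
\cV_t(x,s)\le\theta e^{-Y}\quad\Longrightarrow\quad\cV_t(x,s/\ep)\le(1-\ep)\cV_t(x,s).
\end{equation}
Otherwise there are counterexamples with $\ep_i\to0$. After translating time and rescaling, we may take $t=0$ and $s=\sqrt{\ep_i}$. By Bishop--Gromov, $\cV_0(x_i,\cdot)$ then varies by a factor of at most $(1-\ep_i)^{-1}$ on $[\sqrt{\ep_i},1/\sqrt{\ep_i}]$. So the final time-slices form a conical sequence with $m_i\le\theta\omega_ne^{-Y}$, contrary to Proposition \ref{prop:cone}.

Let $\ep_0=\ep(n,Y,\frac12)$ and
\[
\delta:=\min\Big\{1,\frac{\log(1-\ep_0)}{\log\ep_0}\Big\}.
\]
The hypothesis of \eqref{eq:step} persists as the radius increases. Starting from \eqref{eq:threshold} and applying \eqref{eq:step} a bounded number of times, we find $A=A(n,Y,\theta)\ge1$ with $\cV_t(x,As)\le\frac12e^{-Y}$. From this radius on we iterate with $\ep_0$, and obtain
\[
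\cV_t(x,r)\le(1-\ep_0)^{-1}\Big(\frac{As}r\Big)^\delta\cV_t(x,s)\quad\text{for}\quad r\ge As.
\]
For $s\le r\le As$, the same inequality holds by Bishop--Gromov.
\end{proof}

\section{Scalar curvature and pinched Ricci curvature}

To pass from volume to curvature, we show that a very collapsed ball cannot have small scalar curvature at its center. Theorem \ref{thm:BG} supplies such a ball around every distant point, with radius much smaller than the distance to the base point.

\subsection{A lower bound at the center of a collapsed ball}

\begin{Lemma}\label{lem:center}
There is $c_1=c_1(n,Y)>0$ such that, for every flow in $\cA(n,Y)$,
\[
\cV_t(x,r)\le c_1\quad\Longrightarrow\quad R(x,t)\ge c_1r^{-2}.
\]
\end{Lemma}

\begin{proof}
If not, then after translating time and rescaling we find $(M_i,g^i_t)\in\cA(n,Y)$ and $x_i\in M_i$ with $\cV_0(x_i,1)\to0$ and $R(x_i,0)\to0$. Since $(\partial_t-\Delta)R=2|\Ric|^2$ and $R\ge0$,
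\[
2\int_{-\infty}^0\int_{M_i}|\Ric|^2\,d\nu_{x_i,0;t}\,dt\le R(x_i,0)\to0.
\]
Pass to the subsequence given by Theorem \ref{thm:static}. Choose a compact geodesic ball $U\subset\cR_X$ of radius less than $\frac14$ and volume $v>0$. Define $E_i\subset M_i$ by $E_i\times\{-1\}=\psi_i(U\times\{-1\})$.

For large $i$, the set $E_i$ has $d_{-1}$-diameter less than $1$, and $\nu_{x_i,0;-1}(E_i)$ is bounded away from zero. By Lemma \ref{lem:D}(b), $E_i$ meets $\Omega(x_i,1,b)$ for some $b$ independent of $i$. By Lemma \ref{lem:D}(c), $E_i\subset B_0(x_i,A)$ with $A=b+1+\sqrt{2n}$.

Fix $\tau\in(0,1)$. The metrics and the vector fields $\partial_t$ converge smoothly near $U\times[-1,-\tau]$, and the limit is static. Hence $|E_i|_{-\tau}\to v$. The $d_{-\tau}$-diameter of $E_i$ is still less than $1$, so Lemma \ref{lem:loss} gives
\[
\liminf_{i\to\infty}|B_0(x_i,A)|_0\ge\liminf_{i\to\infty}|E_i|_0\ge v-C\tau^{3/4}.
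\]
The right-hand side is positive for small $\tau$. This contradicts $\cV_0(x_i,A)\le\cV_0(x_i,1)\to0$.
\end{proof}

\subsection{A lower bound on the whole time-slice}

\begin{proof}[Proof of Theorem \ref{thm:R}]
Rescale so that $s=1$, and allow constants to depend on $\theta$. Put $\ell=1+d_t(x,y)$ and $\rho=A\ell^{1-\delta/n}$, where $A\ge1$. Then $B_t(y,\rho)\subset B_t(x,2A\ell)$, and Theorem \ref{thm:BG} gives
\[
\cV_t(y,\rho)\le\frac{C(2A\ell)^{n-\delta}}{A^n\ell^{n-\delta}}\le CA^{-\delta}.
\]
Choose $A=A(n,Y,\theta)$ so that the right-hand side is at most $c_1$. Lemma \ref{lem:center} then yields $R(y,t)\ge c_1A^{-2}\ell^{-2+2\delta/n}$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The flow belongs to $\cA(n,-W)$, and the two volume bounds are incompatible. Suppose first that $\cV_t(x,r)\ge e^W$ for all $x$, $t$ and $r$. Then the $\AVR$ is positive, so all tangent flows at infinity are Ricci flat cones by \cite[Theorem 1.4]{DWZ26}. This is (i).

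Otherwise \eqref{eq:threshold} holds for one ball and some $\theta<1$. By Theorem \ref{thm:BG}, the $\AVR$ vanishes at that time. The curvature is bounded on compact time intervals, so any two metrics of the flow are bi-Lipschitz equivalent. Hence the $\AVR$ vanishes at all times, and every $(x,t)$ satisfies \eqref{eq:threshold} with $\theta=\frac12$ for some large $s$. Theorems \ref{thm:BG} and \ref{thm:R} now give (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pinch}]
Suppose that (ii) holds and that $M$ is noncompact. Let $\gamma$ be a unit speed $g_t$-ray starting at $x$. For large $\ell$, the pinching condition and the scalar curvature bound in (ii) give
\[
\Ric(\gamma',\gamma')\ge c\,\ell^{-2+2\delta/n-\alpha}\quad\text{on}\quad\gamma([\ell,2\ell]),
\]
where $c>0$ is independent of $\ell$. This segment is minimizing, so the second variation formula gives $c\,\ell^{2\delta/n-\alpha}\le(n-1)\pi^2$. Since $\alpha<2\delta/n$, this is false for large $\ell$.
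\end{proof}

\end{document}
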